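\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cox}{\operatorname{cox}}
\newcommand{\num}[1]{\par\bigskip\noindent\textbf{#1}}
\newcommand{\pf}{\par\smallskip\noindent\emph{Proof.} }
\newcommand{\rem}{\par\smallskip\noindent\textsl{Remark.} }
\newcommand{\eop}{$\qquad\Box$}

\begin{document}

\title{\textbf{On the smallest multiple poles of Igusa's $p$-adic zeta functions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the poles with real part less than $-(n-2)/2$ of Igusa's zeta function of an analytic germ in $n$ variables over an arbitrary $p$-adic field. If the multiplicity of the germ is at least $2n/(n-2)$, we prove that these poles are simple and that their real parts are roots of the Bernstein--Sato polynomial. We deduce that the real parts of the multiple poles of such germs are exactly the rational numbers in $[-(n-2)/2,0[$. The method also yields, for every $n$, all real parts of poles of arbitrary analytic functions.
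\end{abstract}

\section{Introduction}

\noindent\textbf{(1.1)} Throughout, $K$ is a finite extension of $\mathbb{Q}_p$, with valuation ring $R$, maximal ideal $P$ and $q=\#R/P$. We write $|z|$ for the normalized absolute value of $z\in K$, and $\mathrm{ac}\,z$ for its angular component with respect to a fixed uniformizer. To a $K$-analytic function $f$ on an open and compact set $X\subset K^n$ and a character $\chi$ of $R^\times$ one attaches
\[
Z_{f,\chi}(s)=\int_X\chi(\mathrm{ac}\,f(x))\,|f(x)|^s\,|dx| .
\]
This is a rational function of $q^{-s}$ whose poles have negative rational real part \cite{Ig}. We omit $\chi$ when it is trivial, and we always assume $n\ge2$.

\num{(1.2)} Smooth points of $f^{-1}\{0\}$ already cause simple poles with real part $-1$. To discard these we put $\widetilde Z_{f,\chi}=A(s,\chi)Z_{f,\chi}$, where $A(s,\chi)=q^{s+1}-1$ for trivial $\chi$ and $A(s,\chi)=1$ otherwise.

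Let $f\neq0$ be a convergent power series with $f(0)=0$. We say that $s_0$ is a pole of order at least $k$ of $\widetilde Z_{f,\chi}$ \textsl{at the origin} if every neighbourhood of $0$ contains an open and compact $X$ for which this is the case.

\num{(1.3)} Let $\mathcal{P}_n^K$ be the set of real parts of poles of all $Z_f$ in $n$ variables. Segers \cite{Se1} proved for $n=2,3$ that the elements of $\mathcal{P}_n^K$ less than $-(n-1)/2$ are the numbers $-(n-1)/2-1/i$, $i\in\mathbb{Z}_{>1}$, and he expected the same for all $n$. He also showed that these values, apart from $-1$, do not occur for germs of multiplicity at least $4$ ($n=2$) or at least $3$ ($n=3$). The topological counterpart is due to Segers and Veys \cite{SV}. In any dimension, $-n/2$ is a lower bound for $\mathcal{P}_n^K$ \cite{Se2}, and Lemahieu, Segers and Veys \cite{LSV} realized every rational number in $[-(n-1)/2,0[$ as a pole of a topological zeta function.

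Multiple poles are understood for curves \cite{Ve,IS}. In higher dimension there are results on poles of order $n$ \cite{LV,NX} and of order $n-1$ \cite{Es}. Here we are interested in poles of order at least two, for arbitrary $n$.

\num{(1.4)} Let $\mathcal{P}_{n,k}^K(\mu)$ be the set of real parts of poles of order at least $k$ of $\widetilde Z_f$ at the origin, where $f$ runs over the germs of multiplicity at least $\mu$ in $n$ variables. We prove in (4.3) that
\begin{eqnarray*}
\mathcal{P}_{n,2}^K(\mu)&=&\mathbb{Q}\cap\left[-\tfrac{n-2}{2},0\right[\qquad\mbox{if }\mu(n-2)\ge2n,\\
\mathcal{P}_{n,1}^K(\mu)&=&\mathbb{Q}\cap\left[-\tfrac{n-1}{2},0\right[\qquad\mbox{if }\mu(n-1)\ge2n.
\end{eqnarray*}
The first equality is our main concern. For $n\ge6$ it covers all germs of multiplicity at least $3$, and it fails for $n=5$, $\mu=3$.

Both equalities come from Theorem 4.1, which applies to every germ. Suppose that all monomials of $f$ have weight at least $1$ for some non-negative weights with sum $\sigma$. Consider a pole with real part $-\lambda<-(n-2)/2$.
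\begin{itemize}
\item If $\lambda>\sigma$, the pole is simple, $\lambda\le(n-1)/2$, and $-\lambda$ is a root of the Bernstein--Sato polynomial of $f$.
\item If $\lambda=\sigma$, the order is at most two, and it can be two only if $\lambda=(n-2)/2+1/i$ with $i\in\mathbb{Z}_{>1}$.
\end{itemize}
There is no condition on $K$ or $\chi$, and the singularity need not be isolated. As a by-product we obtain in (4.4) the whole set $\mathcal{P}_n^K$, which has the form expected in \cite{Se1}.

We do not treat poles to the right of $-\sigma$. In the half plane $\mathrm{Re}(s)<-(n-2)/2$ this is a restriction only for germs whose Hessian has corank at most $5$, and for these we do not obtain a complete list of the multiple poles.

\num{(1.5)} Section 2 contains a local $p$-adic version of resolution by weighted blowing-ups. The centres and the invariant are those of Abramovich, Temkin and W{\l}odarczyk \cite{ATW} and McQuillan \cite{Mc}, in the logarithmic form of Quek \cite{Qu}; see also \cite{Br}. We include proofs because we work with $K$-analytic germs. As in \cite{Se1,SV}, we follow the numerical data through the process. We show in Section 3 that the candidate poles can move to the left in our half plane only at points where the restriction of the strict transform to an exceptional divisor has a simple singularity. From there on the Coxeter number drops at every step, and this rules out double poles. The statement about Bernstein--Sato polynomials is proved in the appendix.

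\section{A local weighted resolution process}

\noindent\textbf{(2.1)} A \textsl{weight sequence} is a non-increasing sequence $w=(w_1,\ldots,w_l)$, $l\le n$, of non-negative rational numbers. Its sum is denoted by $|w|$. We complete weight sequences by zeros to length $n$ and compare them lexicographically. For a power series $G$ in $z_1,\ldots,z_l$, let $\ord_wG$ be the least weight of a monomial of $G$, with $\ord_w0=\infty$.

We call $w$ \textsl{admissible} for an analytic germ $G$ at a point if $\ord_wG\ge1$ in some coordinates centred at that point. Multiplying $G$ by a unit does not affect this notion. If a coordinate $z_j$ is replaced by a new coordinate of order at least $w_j$, then $\ord_w$ does not change. Indeed, an automorphism of a noetherian ring which maps an ideal into itself maps it onto itself.

Let $(u,z_1,\ldots,z_l)$ be coordinates, not necessarily centred, where $u$ is a tuple. Let $w_1,\ldots,w_e$ be the non-zero entries of $w$. A vector field has \textsl{level} $i$ if it kills $u$ and $z_1,\ldots,z_{i-1}$. We consider the following condition on a function $G$.
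\begin{itemize}
\item[$(*)$] For each $j\le e$ we have $z_j=\xi_1\cdots\xi_mG$, where $m\ge0$ and the $\xi_a$ are analytic vector fields of levels $i_a\le j$ with $w_{i_1}+\cdots+w_{i_m}=1-w_j$.
\end{itemize}

\num{(2.2) Lemma.} \textsl{Suppose that $(*)$ holds near a point $b$, and that $w'\le w$ is admissible for $G$ at $b$. Then $w'=w$, the functions $z_1,\ldots,z_e$ vanish at $b$, and the expansion of $G$ in $z_1,\ldots,z_e$ has no term of weight less than $1$.}

\pf Take coordinates $z'$ centred at $b$ with $\ord_{w'}G\ge1$. Let $j\le e$, and suppose inductively that $w_i'=w_i$ and $z_i'=z_i$ for $i<j$. Then $w_j'\le w_j$. A vector field of level $i\le j$ kills $z'_1,\ldots,z'_{i-1}$, so it lowers $\ord_{w'}$ by at most $w_i'\le w_i$. By $(*)$ we get $\ord_{w'}z_j\ge w_j>0$, and in particular $z_j(b)=0$.

Some $z_k'$ with $k\ge j$ occurs in the linear part of $z_j$. Hence $w_j\le w_k'\le w_j'\le w_j$. We interchange $z_k'$ and $z_j'$ and then replace $z_j'$ by $z_j$, which completes the induction. Finally $w'\le w$ forces $w_j'=0$ for $j>e$. \eop

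\num{(2.3) Lemma.} \textsl{Let $g(t,y)$ be a convergent power series in $t=(t_1,\ldots,t_r)$ and $y=(y_1,\ldots,y_l)$ with $g(0)=0$, and put $g_0=g|_{t=0}$.}

\textsl{(a) There are centred coordinates $(t,z)$ and a weight sequence $w$ such that $\ord_wg_0\ge1$ and $g$ satisfies $(*)$ with $u=t$. This $w$ is the least admissible sequence for $g_0$. We denote it by $w(g_0)$.}

\textsl{(b) There is no infinite strictly increasing chain of sequences $w(g_0)$.}

\textsl{(c) If $g_0$ has multiplicity at least $2$, then $w_1\le1/2$, and the first entry less than $1/2$ is zero or the inverse of an integer.}

\pf Put $w_0=1$. Suppose that we have coordinates $(t,z_1,\ldots,z_{j-1},y_j,\ldots,y_l)$ such that $g_0$ has order at least $1$ for the weights $(w_1,\ldots,w_{j-1},\omega,\ldots,\omega)$ when $\omega=w_{j-1}$. Let $w_j$ be the least $\omega\ge0$ with this property. If $w_j=0$ we stop. Otherwise $g_0$ contains a monomial $z^\gamma y^\beta$ of weight exactly $1$ with $\beta\ne0$, so that
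\begin{equation}\label{wj}
w_j=\Big(1-\sum_{i<j}\gamma_iw_i\Big)\Big/(\beta_j+\cdots+\beta_l).
\end{equation}
After renumbering, $\beta_j>0$. Put $z_j=\partial_z^\gamma\partial_y^{\beta'}g$, where $y^{\beta'}=y^\beta/y_j$. The restriction of $z_j$ to $t=0$ has order at least $w_j$ and contains $y_j$ in its linear part. So we can replace $y_j$ by $z_j$ and continue. The vector fields just used keep their levels under the later coordinate changes. This gives $(*)$, which restricts to $t=0$, and Lemma 2.2 shows that $w$ is minimal.

For fixed $w_1,\ldots,w_{j-1}$, the numerator in (\ref{wj}) takes finitely many positive values. Hence the possible $w_j$ contain no infinite increasing chain, and (b) follows. Part (c) is also read off from (\ref{wj}). \eop

\num{(2.4)} Until the end of Section 3 we fix a germ $f$, a character $\chi$ and a complex number $s_0$, and we put $\lambda=-\mathrm{Re}(s_0)$. A \textsl{chart} is an analytic map germ $\varphi:(K^r\times K^l,0)\to(K^n,0)$, with $r\ge1$ and $r+l=n$, together with expressions
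\[
f\circ\varphi=g(t,y)\prod_{i=1}^rt_i^{N_i},\qquad \varphi^*dx=\eta(t,y)\prod_{i=1}^rt_i^{\nu_i-1}\,dt\wedge dy,
\]
where $g$ is analytic and $\eta$ is a unit. We call $\{t=0\}$ the \textsl{stratum} of the chart, and we put
\[
g_0=g|_{t=0},\qquad \alpha_i=\nu_i-\lambda N_i .
\]
Let $o(\varphi)$ be the order at the origin, in the sense of (1.2), of $s_0$ as a pole of
\[
A(s,\chi)\int\chi(\mathrm{ac}\,f\circ\varphi)\,|f\circ\varphi|^s\,|\varphi^*dx| .
\]
The chart is \textsl{final} if $g_0(0)\ne0$ or $dg_0(0)\ne0$. Then $g$ is a unit or can be taken as the coordinate $y_1$, and the integral is a finite sum of products of integrals in one variable. The factor $A(s,\chi)$ cancels the poles coming from $y_1$. Therefore
\begin{equation}\label{final}
o(\varphi)\le\#\{i\mid\alpha_i=0\}\qquad\mbox{for a final chart.}
\end{equation}

We will use three kinds of substitutions.
\begin{itemize}
\item \textsl{Root covers} $t_i=\varepsilon_i\tau_i^M$, where the $\varepsilon_i$ run over representatives of $K^\times/(K^\times)^M$.
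\item \textsl{Toric modifications} in the variables $t$, given by regular subdivisions of $\mathbb{R}_{\ge0}^r$. At a point above the origin, the toric coordinates which vanish define the new stratum. The others are centred and added to $y$.
\item \textsl{Polar coordinates} in variables $z_1,\ldots,z_e$ with positive integer weights $d_1,\ldots,d_e$. Put $\|z\|=\max|z_i|^{1/d_i}$. Partition $K^e\setminus\{0\}$ according to the first index $j$ at which the maximum is attained and the coset $\varepsilon(K^\times)^{d_j}$ of $z_j$. Each piece is covered with constant finite degree by $z_i=\rho^{d_i}Z_i$, where $\rho\in K^\times$ and $Z$ runs over an open and compact subset of the hyperplane $Z_j=\varepsilon$. The Jacobian is a constant times $\rho^{d_1+\cdots+d_e-1}$.
\end{itemize}
Each substitution writes our integral as a finite linear combination of integrals on spaces which map properly to the original one. By compactness of the fibre, a pole of order at least $k$ at the origin is a pole of order at least $k$ at some point above the origin.

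\num{(2.5)} We now describe one step of the process. Let $\varphi$ be a chart, and choose coordinates and weights $w$ with $\ord_wg_0\ge1$. Denote the variables of positive weight by $z=(z_1,\ldots,z_e)$ and those of weight zero by $y$. Write $w_j=d_j/D$ with positive integers $d_j,D$. Let $H(z,y)$ be the part of weight $1$ of $g_0$. A non-zero term $g_{\beta\gamma}(y)t^\beta z^\gamma$ of $g$ is \textsl{low} if $d\cdot\gamma<D$. Such a term has $\beta\ne0$.

Suppose first that there are low terms. After a root cover, all $t^{\beta/(D-d\cdot\gamma)}$ become monomials, up to constants. A toric modification makes the ideal they generate locally principal. Consider a point above the origin, with stratum $\{\tau=0\}$, and let the non-constant monomial $m$ in $\tau$ generate this ideal there. Every low term is divisible by $m^{D-d\cdot\gamma}$. Hence
\[
\tilde g=\rho^{-D}g(t,\rho^{d_1}Z_1,\ldots,\rho^{d_e}Z_e,y)
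\]
is analytic in $\rho$, $m/\rho$, $Z$ and the other coordinates. The \textsl{successors} of $\varphi$ are the following charts.
\begin{itemize}
\item[I.] Substitute $z_i=m^{d_i}Z_i$, and take any point $Z=b\in K^e$ above the given point.
\item[II.] Use polar coordinates in $z$, followed by a toric modification in $(\tau,\rho)$ on which $m/\rho$ is a morphism to $\mathbb{P}^1$. Take any point above the given one at which $m/\rho=0$.
\end{itemize}
If there are no low terms, we only use polar coordinates in $z$, and we say that all resulting charts are successors of type II.

In each case the new function $g'$ is $\tilde g$ up to a unit, with $\rho=m$ for type I. Thus, up to a unit,
\begin{equation}\label{succ}
g_0'=H+L\quad\mbox{(type I)},\qquad\qquad g_0'=H|_{Z_j=\varepsilon}\quad\mbox{(type II)},
\end{equation}
where $L$ comes from the low terms. It is a polynomial in $Z$ whose monomials have weight less than $1$. Moreover $L\ne0$. Indeed, at least one quotient $t^\beta/m^{D-d\cdot\gamma}$ is a unit, and for fixed $\gamma$ the quotients which are units restrict to distinct Laurent monomials on the stratum, up to constants.

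\num{(2.6) Proposition.} \textsl{(a) Some successor $\varphi'$ satisfies $o(\varphi')\ge o(\varphi)$.}

\textsl{(b) The numbers $\alpha'_k$ of a successor have the form}
\[
\alpha_k'=v_k\cdot(\alpha_1,\ldots,\alpha_r)+u_kD(|w|-\lambda),
\]
\textsl{where the vectors $(v_k,u_k)\in\mathbb{Z}_{\ge0}^{r+1}$ are linearly independent.}

\textsl{(c) If the coordinates and weights are those of Lemma 2.3, every successor satisfies $g_0'(0)\ne0$ or $w(g_0')>w(g_0)$.}

\pf (a) This follows from (2.4) if there are no low terms. Otherwise, fix a point after the first toric modification at which the order is at least $o(\varphi)$, and suppose that all successors above it have smaller order. The points of type II form a compact set. On the region $\|z\|>C|m|$, the value $|m/\rho|$ is at most a constant times $1/C$. So for large $C$ this region lifts, near our point, into any prescribed neighbourhood of that compact set. Its contribution therefore has order less than $o(\varphi)$. The remaining region corresponds to the compact set $\|Z\|\le C$ in I, so its contribution also has order less than $o(\varphi)$. This is a contradiction.

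(b) Let $v_k$ and $u_k$ be the orders of $(t_1,\ldots,t_r)$ and of $\rho$ along the $k$th new divisor. Root covers and toric modifications preserve logarithmic volume forms up to units. Hence $N_k'=v_k\cdot N+u_kD$ and $\nu_k'=v_k\cdot\nu+u_k(d_1+\cdots+d_e)$. The vectors are independent because all monomial substitutions involved have non-zero determinant.

(c) If $\xi$ has level $i\le e$, then $\rho^{d_i}\xi$ is analytic and of level $i$ in the variables $(Z,y)$, because the weights are non-increasing. So $\tilde g$ satisfies $(*)$. These vector fields only differentiate with respect to $Z$ and $y$. Hence $H+L$ and $H$ satisfy $(*)$ too, the additional coordinates of the stratum playing the role of $u$.

Suppose that some $w'\le w$ is admissible for $g_0'$. For type I, Lemma 2.2 gives $b=0$ and $L=0$, which is false. For type II, homogeneity shows that $H$ is, near the point $Z=b$ under consideration, a unit times the pullback of $H|_{Z_j=\varepsilon}$ under a submersion. So $w'$ is admissible for $H$ at $b$. Lemma 2.2 gives $b=0$, whereas $b_j=\varepsilon$. \eop

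\section{Vanishing results for charts}

In this section we assume that $\lambda>(n-2)/2$.

\subsection{Simple singularities}

\noindent\textbf{(3.1.1)} We need the beginning of Arnold's classification \cite{Ar}, over the field $K$. A germ $G$ in $l\ge1$ variables has \textsl{type} (S) if, in suitable coordinates and for suitable positive weights $w$,
\[
G=h+(\mbox{terms of weight}>1),
\]
where $h$ is weighted homogeneous of weight $1$ and has a singularity $A_k$, $D_k$, $E_6$, $E_7$ or $E_8$ over the algebraic closure $\overline K$. The Coxeter number $\cox(h)$ is respectively $k+1$, $2k-2$, $12$, $18$ or $30$, and
\[
c(G):=|w|=\frac{l-1}{2}+\frac{1}{\cox(h)} .
\]

\num{Lemma.} \textsl{Let $G$ be a germ of multiplicity at least $2$, possibly zero. Then $G$ has type} (S)\textsl{, or one of the following holds.}
\begin{itemize}
\item[(D)] \textsl{In suitable coordinates $G=Q(z_1,\ldots,z_{l-2})+x^2y$, with $Q$ a non-degenerate quadratic form.}
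\item[(N)] $|w(G)|\le(l-1)/2$.
\end{itemize}
\textsl{If $G$ has a simple singularity over $\overline K$, it has type} (S).

\pf By the splitting lemma, $G$ is the sum of a non-degenerate quadratic form and a germ $F$ of multiplicity at least $3$ in $\kappa$ other variables. The sequence $w=w(G)$ begins with exactly $l-\kappa$ entries $1/2$, and its other entries are at most $1/3$. Indeed, the quadratic part involves only variables of weight $1/2$, and $(1/2,\ldots,1/2,1/3,\ldots,1/3)$ is admissible. So (N) holds if $\kappa\ge3$. If $\kappa=0$, or $\kappa=1$ and $F\neq0$, we have a singularity $A_k$. If $\kappa=1$ and $F=0$, we have (N).

Let $\kappa=2$ and let $F_3$ be the cubic part of $F$. If $F_3$ has three distinct factors over $\overline K$, we have $D_4$. A repeated factor is defined over $K$, so otherwise we may assume that $F_3$ is $x^2y$, $ax^3$ with $a\ne0$, or $0$.

If $F_3=x^2y$, the implicit function theorem gives a solution $x=y\,\xi(y)$ of $\partial_xF=0$ with $\xi(0)=0$. Translating $x$ by it, we get $F=x^2u+b(y)$, where $u=y+\cdots$. This is $D_k$ if $b\ne0$, and (D) if $b=0$.

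If $F_3=ax^3$, the first of the monomials $y^4$, $xy^3$, $y^5$ that occurs in $F$ gives $E_6$, $E_7$ or $E_8$. If none occurs, $(1/3,1/6)$ is admissible for $F$. If $F_3=0$, then $(1/4,1/4)$ is admissible. In these last two cases $(w_{l-1},w_l)\le(1/3,1/6)$, and Lemma 2.3(c) gives $w_{l-1}+w_l\le1/2$, which is (N).

The germs for which we did not find type (S) are not simple \cite{Ar}. \eop

\num{(3.1.2)} Let $h$ be as above, with Jacobian ideal $J(h)$ and Euler field $E=\sum w_jz_j\partial_j$. Let $V$ be the span of a set of monomials which form a basis of $K[z]/J(h)$. Their weights are at most $l-2|w|<1$.

Let $F=h+a$ with $0\ne a\in V$. The leading forms of the partial derivatives of $F$ form a regular sequence, so $K[z]=V\oplus J(F)$. Since $F-EF=a-Ea$ is a non-zero element of $V$, we have
\begin{equation}\label{notin}
F\notin J(F).
\end{equation}
The hypersurface $F=0$ is a fibre, other than the central one, of the semi-universal deformation of $h=0$. By a theorem of Grothendieck and Brieskorn, its singularities are simple, and their Dynkin diagrams are the components of a proper subdiagram of the diagram of $h$; see \cite[6.5 and 8.7]{Sl}. (The number of variables is irrelevant, since one can add or remove squares.) A proper connected subdiagram has a smaller Coxeter number. Hence \textsl{at each singular $K$-point of $F=0$, the germ of $F$ has type} (S) \textsl{and its invariant $c$ is larger than $|w|$.}

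\num{(3.1.3)} Let $\varphi$ be a chart with $r=1$ and $g_0$ of type (S). Put $\alpha=\alpha_1$ and $c=c(g_0)$. We first arrange that all low terms of $g$ involve only monomials of $V$.

The polynomials with monomials of weight less than $1$ form a space $V\oplus W$. Here $W$ consists of the sums $\sum u_j\partial_jh$, where each polynomial $u_j$ has only monomials of weight less than $w_j$. Send $(t,u)$ to the $W$-component of the part of weight less than $1$ of $g(t,z+u(z))$. This is an analytic map between finite-dimensional spaces, and it vanishes at $(0,0)$. Its derivative there maps a weighted homogeneous $u$ to $\sum u_j\partial_jh$ plus terms of higher weight, so it is surjective in $u$. The implicit function theorem gives a zero $u(t)$ with $u(0)=0$, which is the required coordinate change.

Now apply (2.5) with the weights of $h$. If there are low terms, the root cover is $t=\varepsilon\tau^M$ and $m$ is a power of $\tau$. Multiplying $d$ and $D$ by its exponent, we may assume that $m=\tau$. For type II we use the ordinary blowing-up $\tau=\rho\tau'$. Put
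\[
\alpha'=M\alpha+D(c-\lambda).
\]
By (\ref{succ}) and (3.1.2), the successors are as follows.
\begin{itemize}
\item A successor of type I has $r=1$ and the number $\alpha'$. Up to a constant, $g_0'$ is a germ of a polynomial $h+a$ with $0\ne a\in V$. So the successor is final, or $g_0'$ has type (S) with $c(g_0')>c$.
\item A successor of type II is final, because $h$ has an isolated singularity. Its numbers are $(M\alpha,\alpha')$ if there are low terms, and $(\alpha,D(c-\lambda))$ otherwise.
\end{itemize}
We call $\varphi$ \textsl{critical} in the following two situations.
\begin{itemize}
\item[(C1)] There are low terms, $\alpha'=0$ and $c>\lambda$.
\item[(C2)] There are no low terms and $c=\lambda$.
\end{itemize}
If a critical chart exists, then $\lambda\le c\le(n-1)/2$.

\num{(3.1.4) Proposition.} \textsl{Let $\varphi$ be as in (3.1.3), with $\alpha\le0$. Then $o(\varphi)\le2$, and $o(\varphi)=2$ implies $\alpha=0$ and $c=\lambda$. If $\alpha<0$ and $o(\varphi)\ge1$, a critical chart exists.}

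\pf We repeatedly pass to a successor whose order is not smaller. The Coxeter number decreases, so we get charts $\varphi=\varphi_0,\ldots,\varphi_j$ as in (3.1.3), followed by a final chart $\psi$ with $o(\psi)\ge o(\varphi)$. Let $a_i$ and $c_i$ be the numbers $\alpha$ and $c$ of $\varphi_i$. Then
\[
c_0<c_1<\cdots<c_j,\qquad a_{i+1}=M_ia_i+D_i(c_i-\lambda)\quad\mbox{with }M_i,D_i>0.
\]
The last formula also defines $a_{j+1}$ if $\varphi_j$ has low terms. Up to positive factors, the numbers of $\psi$ are $(a_{j+1})$, $(a_j,a_{j+1})$ or $(a_j,c_j-\lambda)$. So $o(\varphi)\le2$ by (\ref{final}).

If $c_i\le\lambda$, then all earlier $c$'s are less than $\lambda$. Hence
\begin{equation}\label{convex}
c_i\le\lambda\quad\Longrightarrow\quad a_i<0,\ \mbox{ or }\ i=0\mbox{ and }a_0=0 .
\end{equation}
If two numbers of $\psi$ vanish, then $a_j=0$ and $c_j=\lambda$, and (\ref{convex}) gives $j=0$.

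Finally, let $a_0<0$ and suppose that one number of $\psi$ vanishes. Either $\varphi_j$ satisfies (C2), or $a_{i+1}=0$ for some $i\le j$. In the second case (\ref{convex}) excludes $c_i\le\lambda$, so $\varphi_i$ satisfies (C1). \eop

\subsection{Arbitrary singularities}

\noindent\textbf{(3.2.1) Lemma.} \textsl{Let $\varphi$ be a chart with $r=1$ and $g_0$ of type} (D)\textsl{. We can apply (2.5) with $|w|=(n-2)/2$ in such a way that every successor is final, or has $r=1$ and $g_0'$ of type} (S).

\pf The splitting lemma with parameter gives $g=Q(z)+G(t,x,y)$ with $G(0,x,y)=x^2y$. Write $\partial_xG=2xy+tG_1$. For a series $S(t,y)$ put $\Delta S=(S(t,y)-S(t,0))/y$. The map
\[
\xi\longmapsto-\tfrac{t}{2}\,\Delta\big(G_1(t,\xi,y)\big)
\]
is a contraction of the set of power series of Gauss norm at most $\delta$ on the polydisc $|t|\le\delta'$, $|y|\le\delta$, provided that first $\delta$ and then $\delta'$ are chosen small enough. Its fixed point $\xi$ is divisible by $t$, and $\partial_xG(t,\xi,y)$ does not depend on $y$. After translating $x$ by $\xi$ we have
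\[
g=Q(z)+x^2u(t,x,y)+a(t)x+b(t,y),\qquad g_0=Q(z)+x^2y .
\]
Give weight $1/2$ to $x$ and to the $z_i$, and weight $0$ to $y$.

The function $H=Q+x^2y$ has no critical point with $(z,x)\ne0$, so the successors of type II are final. For type I we have $H+L=Q+x^2y+\bar ax+\bar b(y)$, with $\bar a\in K$ and $(\bar a,\bar b)\ne0$, considered at a point with $y=0$. If this point is singular, then $z=0$ and $\bar a=0$, so $\bar b\ne0$. If $x\ne0$ there, the Hessian is non-degenerate. If $x=0$, the leading part is $Q+x^2y+\beta y^k$ with $\beta\ne0$ and $k\ge2$. Both cases have type (S). \eop

\num{(3.2.2) Proposition.} \textsl{Let $\varphi$ be a chart such that all $\alpha_i\le0$ and at most one of them is zero.}

\textsl{(a) We have $o(\varphi)\le2$. If $o(\varphi)=2$, then $\lambda=(n-2)/2+1/i$ with $i\in\mathbb{Z}_{>1}$.}

\textsl{(b) If all $\alpha_i<0$, then $o(\varphi)\le1$, and $o(\varphi)=1$ implies that a critical chart exists.}

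\pf For final charts this follows from (\ref{final}). For charts with $r=1$ and $g_0$ of type (S) it is Proposition 3.1.4.

In all other cases we can apply (2.5) with $|w|\le(n-2)/2<\lambda$. If $r\ge2$, we use the weights of Lemma 2.3, which satisfy $|w|\le l/2\le(n-2)/2$. We use the same weights if $r=1$ and $g_0$ satisfies (N). For type (D) we use Lemma 3.2.1.

By Proposition 2.6(b), every successor inherits the hypothesis of the proposition, and also that of (b) if $\varphi$ satisfies it. We choose a successor whose order is not smaller, and repeat. By Proposition 2.6(c), Lemma 2.3(b) and Lemma 3.2.1, we arrive after finitely many steps in one of the two cases treated first. \eop

\section{Determination of the poles and the multiple poles}

A \textsl{Bernstein relation} for $f$ is an identity $b(s)f^s=\mathcal{D}(s)f^{s+1}$, where $b\in K[s]$ and $\mathcal{D}(s)$ is a differential operator with convergent coefficients which is polynomial in $s$. For a polynomial $f$, the Bernstein--Sato polynomial at the origin is such a $b$.

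\num{(4.1) Theorem.} \textsl{Let $f\ne0$ be a convergent power series in $n\ge2$ variables over $K$. Suppose that $\ord_wf\ge1$ in some coordinates, for non-negative rational weights with sum $\sigma$. Let $s_0$ be a pole of $\widetilde Z_{f,\chi}$ at the origin such that $\lambda=-\mathrm{Re}(s_0)>(n-2)/2$.}

\textsl{(a) If $\lambda>\sigma$, then $s_0$ is a simple pole, $\lambda\le(n-1)/2$, and $b(-\lambda)=0$ for every Bernstein relation of $f$.}

\textsl{(b) If $\lambda=\sigma$, then $s_0$ has order at most two. If the order is two, then $\lambda=(n-2)/2+1/i$ with $i\in\mathbb{Z}_{>1}$.}

\pf Write $w_j=d_j/D$ and use polar coordinates in the variables of positive weight. The points above the origin give charts with $r=1$ and $\alpha_1=D(\sigma-\lambda)$. Now apply Proposition 3.2.2. In case (a) we obtain a critical chart. This implies $\lambda\le(n-1)/2$, and also $b(-\lambda)=0$ by Proposition A.2. \eop

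\rem (i) If $f$ has multiplicity $\mu$, we can take $\sigma=n/\mu$. If $f$ is singular and its Hessian has corank $\kappa$, we can take $\sigma=n/2-\kappa/6$. So for $\kappa\ge6$, part (a) applies to every pole with real part less than $-(n-2)/2$.

(ii) If $f$ is non-degenerate for its Newton polyhedron, a toric resolution shows that each pole of $\widetilde Z_{f,\chi}$ at the origin has $\lambda=\sigma$ for suitable weights; see \cite[5.3]{De}. The conclusion of (b) then holds for all poles in our half plane, whatever the corank.

\num{(4.2)} We turn to examples. They are variants of large multiplicity of those in \cite{LSV}.

Let $f:X\to R$, put $T=q^{-s}$, and let $v_i$ be the measure of $f^{-1}(P^i)$. Let $\Psi$ be an additive character of $K$ which is trivial on $R$ but not on $P^{-1}$. For $i\ge0$, let $e_i$ be the mean value of $\int_X\Psi(zf(x))|dx|$ over $|z|=q^i$. Then $e_0=v_0$ and $e_i=(qv_i-v_{i-1})/(q-1)$ for $i\ge1$, so that
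\[
S_f(T):=\sum_{i\ge0}e_iT^i=\frac{1}{q-1}\left((q-T)\,\frac{v_0-TZ_f(s)}{1-T}-v_0\right).
\]
Thus $S_f$ and $\widetilde Z_f$ have the same poles in $\mathrm{Re}(s)<0$, with the same orders.

Let $Q_j=u_1u_2+\cdots+u_{2j-1}u_{2j}$ on $R^{2j}$, in new variables. Since $\int\Psi(zQ_j)=|z|^{-j}$ for $|z|\ge1$, we have
\begin{equation}\label{shift}
S_{f+Q_j}(T)=S_f(q^{-j}T).
\end{equation}
For $v_0=1$ this can be written as $Z_{f+Q_j}(s)=U_j(s)+V_j(s)Z_f(s+j)$. Here $U_j$ and $V_j$ do not depend on $f$, and at every $s\in\mathbb{R}\setminus\mathbb{Z}$ they are holomorphic with $V_j(s)\ne0$.

\num{Proposition.} \textsl{For all $k,\mu\ge1$ we have $\mathbb{Q}\cap[-(n-k)/2,0[\ \subset\mathcal{P}^K_{n,k}(\mu)$.}

\pf Let $\lambda>0$ be rational. After increasing $\mu$, we may assume that $\mu\lambda$ is an integer larger than $1$. We construct a polynomial $f$ of multiplicity at least $\mu$ in $\lceil2\lambda\rceil+k$ variables such that $\widetilde Z_f$, taken over the unit polydisc, has a pole of order at least $k$ at $-\lambda$. It will be weighted homogeneous for positive weights, so that the pole is also a pole at the origin. Adding dummy variables then finishes the proof.

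If $\lambda=j+1/2$ or $\lambda=j+1$ with $j\in\mathbb{Z}_{\ge0}$, then by (\ref{shift}) we can take respectively
\[
x^\mu\big((y_1\cdots y_k)^2+Q_j\big)\qquad\mbox{or}\qquad x^\mu\big(y_0y_1\cdots y_k+Q_j\big).
\]
Otherwise write $\lambda=j+\theta$ with $j\in\mathbb{Z}_{\ge0}$ and $0<\theta<1$. If $\theta>1/2$, put $e=1$ and $F_c=c+yz$. If $\theta<1/2$, put $e=2$ and $F_c=y(y+c)$. For $c\in R\setminus\{0\}$ we have
\[
Z_{F_c}(s)=B_0(s)+B_1(s)|c|^{es+1},
\]
where $B_0$ and $B_1$ are holomorphic at $-\theta$ and $B_1(-\theta)\ne0$. For $e=1$ this follows from (\ref{shift}), applied to a constant function. For $e=2$, splitting the integral at $|y|=|c|$ gives $B_0=\int_R|y|^{2s}|dy|$ and $B_1=\int_R|y|^s|y+1|^s|dy|-B_0$. Then $B_1(-\theta)<0$ by the Cauchy--Schwarz inequality.

Choose a large integer $N$ with $N\theta\in\mathbb{Z}$, and put $b=N\theta+\mu\lambda-1$ and $a=N-eb$. Both are positive, because $e\theta<1$. Let
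\[
f=x^\mu\big(x^aF_{x^b}+Q_j\big),\qquad\mbox{where }x=x_1\cdots x_k .
\]
Integrating $|f|^s$ over all variables except the $x_i$ gives
\[
U_j(s)|x|^{\mu s}+V_j(s)|x|^{\mu s+a(s+j)}\Big(B_0(s+j)+B_1(s+j)|x|^{eb(s+j)+b}\Big).
\]
At $s=-\lambda$ the three exponents of $|x|$ are $-\mu\lambda$, $-\mu\lambda-a\theta$ and $-1$. The first two are less than $-1$. The integral of $|x|^\gamma$ over $R^k$ is $\big((1-q^{-1})/(1-q^{-1-\gamma})\big)^k$. So only the third term has a pole at $-\lambda$, and its order is $k$. \eop

\num{(4.3) Theorem.} \textsl{Let $k\in\{1,2\}$ and suppose that $\mu(n-k)\ge2n$. Then}
\[
\mathcal{P}^K_{n,k}(\mu)=\mathbb{Q}\cap\left[-\frac{n-k}{2},0\right[ .
\]
\textsl{The set remains the same if arbitrary characters $\chi$ are allowed.}

\pf One inclusion is (4.2). Conversely, consider a pole with $\lambda>(n-k)/2$. Since $(n-k)/2\ge n/\mu$, Theorem 4.1(a) applies. For $k=2$ it says that the pole is simple, and for $k=1$ that it does not exist. \eop

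\rem The theorem is false for $k=2$, $n=5$, $\mu=3$. Indeed, $\int_{R^3}\Psi(zx_1x_2x_3)|dx|=q^{-i}(1+i(1-q^{-1}))$ for $|z|=q^i\ge1$. So adding $x_1x_2x_3$ moves each pole of $\widetilde Z$ by $-1$ and raises its order by one. The zeta function of $uv(u+v)$ is $(1-q^{-2-3s})^{-1}$ times an integral which is positive for $s>-1$. Hence $x_1x_2x_3+uv(u+v)$ has a double pole at $-5/3=-3/2-1/6$. This is an instance of Theorem 4.1(b).

\num{(4.4) Theorem.} \textsl{For every $n\ge2$ we have}
\[
\mathcal{P}_n^K=\left\{\left.-\frac{n-1}{2}-\frac1i\ \right|\ i\in\mathbb{Z}_{>1}\right\}\ \cup\ \left(\mathbb{Q}\cap\left[-\frac{n-1}{2},0\right[\right).
\]
\textsl{The real part of every pole of every $Z_{f,\chi}$ belongs to this set.}

\pf Consider a pole of $Z_{f,\chi}$ with $\lambda>(n-1)/2$. The value $-1$ lies in the right-hand side, so we may assume that $\lambda\neq1$. By compactness we have a pole of $\widetilde Z_{f,\chi}$ at some point, which is a singular point of $f=0$. Apply Lemma 3.1.1 to the germ at this point, with $l=n$.

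In the cases (D) and (N) there are admissible weights with sum at most $(n-1)/2$, which contradicts Theorem 4.1(a). In case (S), polar coordinates for the weights of $h$ give final charts with $\alpha_1=D(|w|-\lambda)$. By (\ref{final}) we get $\lambda=|w|=(n-1)/2+1/\cox(h)$.

Conversely, the rational numbers in the interval occur by (4.2). The other values occur for $n=2,3$ by \cite[(4.1.7) and (4.2.0)]{Se1}, the value $-1$ being a pole of $\widetilde Z_{x_1x_2}$. After multiplying by a constant, we may assume that these examples take values in $R$. Then (\ref{shift}) gives the values for all $n$. \eop

\section*{Appendix. Critical charts and Bernstein relations}

The principle that a non-exact residue form on an exceptional divisor produces a root of the Bernstein--Sato polynomial goes back to Malgrange and to Loeser's work on curves \cite{Lo}; see also \cite{Es}. We use it in an algebraic form.

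\num{(A.1) Lemma.} \textsl{Let $F=h+a$ be as in (3.1.2), in $l$ variables, and let $\lambda$ be a rational number with $(l-1)/2<\lambda<|w|$. Then $F^{-\lambda}dz$ is not the differential of a form with coefficients in $K[z,1/F]F^{-\lambda}$.}

\pf Let $\mathcal{G}$ be the quotient of $K[z][\tau,\tau^{-1}]$ by the images of the operators $\nabla_i=\partial_i-\tau\partial_iF$, that is, by all elements $\dv\xi-\tau\xi(F)$. The operator $\vartheta=\tau F-\tau\partial_\tau$ commutes with the $\nabla_i$, so it acts on $\mathcal{G}$.

\textsl{Step 1: $\mathcal{G}=\bigoplus_{j\in\mathbb{Z}}\tau^jV$.} A polynomial of weighted degree $\delta$ can be written as $v+\xi(F)$, with $v\in V$ of degree at most $\delta$ and a vector field $\xi$ of degree at most $\delta-1$. In $\mathcal{G}$ it equals $v+\tau^{-1}\dv\xi$. By induction on $\delta$, the $\tau^jV$ span $\mathcal{G}$.

Suppose that $\sum\tau^jv_j=\sum_{j\le m}\tau^j(\dv\xi_j-\tau\xi_j(F))$. Then $v_j=0$ for $j>m$, and $\xi_m(F)=0$. The $\partial_iF$ have only Koszul relations, so $\xi_m=\sum a_{ik}(\partial_kF)\partial_i$ with $(a_{ik})$ antisymmetric. Hence $\dv\xi_m=\zeta(F)$ for a vector field $\zeta$ with $\dv\zeta=0$. We can therefore drop $\xi_m$ if we replace $\xi_{m-1}$ by $\xi_{m-1}-\zeta$. Repeating this shows that all $v_j$ vanish.

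\textsl{Step 2: the action of $\vartheta$.} For $v\in V$ write $Fv=Cv+\xi_v(F)$ as in Step 1, with $Cv\in V$. The polynomial $\dv\xi_v$ has degree less than $1$. Vector fields of negative degree have divergence zero, so the class of $\dv\xi_v$ in $\mathcal{G}$ is its projection $Bv$ to $V$ along $J(F)$. Thus
\[
\vartheta(\tau^jv)=\tau^{j+1}Cv+\tau^j(B-j)v .
\]
For a basis monomial $v$ we can take $\xi_v=vE+(\mbox{terms of lower degree})$. So $B$ is triangular with eigenvalues $|w|+\deg v>\lambda$, and $B1=|w|$. By (\ref{notin}) we have $C1\ne0$.

\textsl{Step 3.} Consider the surjection
\[
K[z][\tau]\to K[z,1/F]F^{-\lambda},\qquad \tau^jG\mapsto\lambda(\lambda+1)\cdots(\lambda+j-1)\,GF^{-\lambda-j}.
\]
It turns $\nabla_i$ into $\partial_i$. Its kernel is the image of $\vartheta-\lambda$, because it kills this image and every element is congruent to a single $\tau^jG$ modulo the image.

Suppose now that $F^{-\lambda}dz$ is exact. Then $1=(\vartheta-\lambda)\sum\tau^jv_j$ in $\mathcal{G}$ for finitely many $v_j\in V$. This means that
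\[
Cv_{j-1}+(B-\lambda-j)v_j=\left\{\begin{array}{ll}1&\mbox{if }j=0,\\0&\mbox{otherwise.}\end{array}\right.
\]
The operator $B-\lambda-j$ is invertible for $j\le0$. So $v_j=0$ for $j<0$, and $v_0=1/(|w|-\lambda)$. Let $v=v_m$ be the last non-zero term. Then $Cv=0$, and hence $m\ge1$.

Choose a critical point of $F$ over $\overline K$ such that $v$ is non-zero in its local Milnor algebra $\mathcal{M}$. Since $Fv=0$ in $\mathcal{M}$, this point lies on $F=0$. By (3.1.2) the singularity is simple. In local coordinates $F$ is therefore weighted homogeneous, with an Euler field $E'$ and with sum of weights $c'>(l-1)/2$. In particular $F=0$ in $\mathcal{M}$, so the equation for $j=m$ gives $Bv=(\lambda+m)v$ in $\mathcal{M}$.

The field $\xi_v-vE'$ kills $F$, so its divergence lies in the Jacobian ideal. Hence $Bv=(E'+\dv E')v$ in $\mathcal{M}$. The function $\dv E'$ has the value $c'$ at our point, and the weights in $\mathcal{M}$ are at most $l-2c'$. So the eigenvalues of $E'+\dv E'$ on $\mathcal{M}$ are at most $l-c'<(l+1)/2$. This contradicts $\lambda+m>(l+1)/2$. \eop

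\num{(A.2) Proposition.} \textsl{Let $\lambda>(n-2)/2$. If a critical chart exists, then $b(-\lambda)=0$ for every Bernstein relation of $f$.}

\pf Suppose that (C2) holds. At a point $(t_0,0)$ with $t_0\ne0$ small, $\varphi$ is a local isomorphism. Near this point $f\circ\varphi$ is a family, with parameter $t$, of simple singularities of constant type at $z=0$. Such a family is trivial. So in suitable formal coordinates over $\overline K$, the function $f$ equals $h$ and does not depend on the last variable. The Bernstein relation specializes to one for $h$, and by taking the homogeneous part of the operator we may assume that it has polynomial coefficients. For a weighted homogeneous isolated singularity of weight $1$, the number $-|w|$ is a root of the Bernstein--Sato polynomial \cite{Ma}. Hence $b(-\lambda)=b(-|w|)=0$.

Suppose that (C1) holds. Compose $\varphi$ with the root cover and with $z_i=\tau^{d_i}Z_i$. All $d_i$ are positive, so the coordinates $x_i$ become elements of $\tau K[Z][[\tau]]$. Up to non-zero constants we obtain
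\[
f=\tau^{N}\big(F(Z)+O(\tau)\big),\qquad dx=\tau^{\nu}\big(1+O(\tau)\big)\frac{d\tau}{\tau}\wedge dZ,
\]
where $F=h+a$ is as in (3.1.2) and $\nu=\lambda N$. Put $s=-\lambda$ in the Bernstein relation and integrate by parts. This gives
\[
b(-\lambda)f^{-\lambda}dx=uf^{1-\lambda}dx+d\omega,
\]
where $u$ is a power series and $\omega$ has coefficients in $K[[x]][1/f]f^{-\lambda}$. We pull this identity back to $K[Z,1/F]((\tau))F^{-\lambda}$, expanding $f^{-\lambda}$ by the binomial series, and we take the residue at $\tau=0$. The first term on the right has no pole, since $N>0$. We conclude that $b(-\lambda)F^{-\lambda}dZ$ is exact. Lemma A.1, with $l=n-1$, gives $b(-\lambda)=0$. \eop

{\footnotesize
\begin{thebibliography}{ATW}
\bibitem[ATW]{ATW} D. Abramovich, M. Temkin and J. W{\l}odarczyk, \emph{Functorial embedded resolution via weighted blowings up}, Algebra Number Theory \textbf{18} (2024).
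\bibitem[Ar]{Ar} V. I. Arnold, \emph{Normal forms of functions near degenerate critical points, the Weyl groups $A_k$, $D_k$, $E_k$ and Lagrangian singularities}, Funct. Anal. Appl. \textbf{6} (1972).
\bibitem[Br]{Br} M. Brais, \emph{Streamlining resolution of singularities with weighted blow-ups}, arXiv:2512.01859.
\bibitem[De]{De} J. Denef, \emph{Report on Igusa's local zeta function}, S\'em. Bourbaki 741, Ast\'erisque \textbf{201--203} (1991).
\bibitem[Es]{Es} A. Esterov, \emph{The monodromy conjecture for high-order poles, and norms of residue antiderivatives}, arXiv:2610.22111.
\bibitem[IS]{IS} D. Ibadula and D. Segers, \emph{Determination of the real poles of the Igusa zeta function for curves}, arXiv:1006.5162.
\bibitem[Ig]{Ig} J. Igusa, \emph{An Introduction to the Theory of Local Zeta Functions}, AMS/IP Stud. Adv. Math. 14, 2000.
\bibitem[LV]{LV} A. Laeremans and W. Veys, \emph{On the poles of maximal order of the topological zeta function}, Bull. London Math. Soc. \textbf{31} (1999).
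\bibitem[LSV]{LSV} A. Lemahieu, D. Segers and W. Veys, \emph{On the poles of topological zeta functions}, Proc. Amer. Math. Soc. \textbf{134} (2006).
\bibitem[Lo]{Lo} F. Loeser, \emph{Fonctions d'Igusa $p$-adiques et polyn\^omes de Bernstein}, Amer. J. Math. \textbf{110} (1988).
\bibitem[Ma]{Ma} B. Malgrange, \emph{Le polyn\^ome de Bernstein d'une singularit\'e isol\'ee}, in Lecture Notes in Math. 459, Springer, 1975.
\bibitem[Mc]{Mc} M. McQuillan, \emph{Very functorial, very fast, and very easy resolution of singularities}, Geom. Funct. Anal. \textbf{30} (2020).
\bibitem[NX]{NX} J. Nicaise and C. Xu, \emph{Poles of maximal order of motivic zeta functions}, Duke Math. J. \textbf{165} (2016).
\bibitem[Qu]{Qu} M. H. Quek, \emph{Logarithmic resolution via weighted toroidal blow-ups}, Algebr. Geom. \textbf{9} (2022).
\bibitem[Se1]{Se1} D. Segers, \emph{On the smallest poles of Igusa's $p$-adic zeta functions}, Math. Z. \textbf{252} (2006).
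\bibitem[Se2]{Se2} D. Segers, \emph{Lower bound for the poles of Igusa's $p$-adic zeta functions}, Math. Ann. \textbf{336} (2006).
\bibitem[SV]{SV} D. Segers and W. Veys, \emph{On the smallest poles of topological zeta functions}, Compositio Math. \textbf{140} (2004).
\bibitem[Sl]{Sl} P. Slodowy, \emph{Simple Singularities and Simple Algebraic Groups}, Lecture Notes in Math. 815, Springer, 1980.
\end{thebibliography}}

\end{document}
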